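\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\uhp{\mathfrak{H}}
\newcommand\Pt{\mathcal{P}}
\newcommand\Ell{\mathcal{E}}
\newcommand\ha{\mathsf{H}}
\newcommand\oh{\mathrm{O}}
\newcommand\re{\mathrm{Re}\,}
\newcommand\im{\mathrm{Im}\,}
\newcommand\SL{\mathrm{SL}}
\newcommand\PSL{\mathrm{PSL}}
\let\setminus\smallsetminus

\begin{document}

\title{Harmonic lifts of modular forms by a Cauchy integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruggeman proved, with analytic perturbation theory, that the complex
conjugates of meromorphic modular forms for $\SL_2(\ZZ)$ have harmonic
lifts in all complex weights, and that these lifts form holomorphic
families with a prescribed Fourier expansion. We give a short
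elementary proof. Local lifts are obtained by termwise integration,
and one Cauchy integral in the plane of the modular invariant glues
them together.
\end{abstract}
\maketitle

\section{Introduction}

For $p\in\CC$ the operator $\xi_p=2iy^p\,\partial_{\bar z}$ gives an
exact sequence
\[ 0\longrightarrow M^!_p\longrightarrow H^!_p
\stackrel{\xi_p}{\longrightarrow}\bar M^!_{2-p} \]
of spaces of holomorphic, harmonic and antiholomorphic modular forms
with at most exponential growth at the cusp. A preimage under $\xi_p$
is called a \emph{harmonic lift}. The completions of mock theta
functions found by Zwegers \cite{Zw} are the best known examples.

Lifts have been constructed with Poincar\'e series \cite{BO} and with
holomorphic projection \cite{BKZ}. Bruinier and Funke
\cite[Theorem~3.7]{BF} prove the surjectivity of $\xi_p$ for
vector-valued forms of weight $p\in\frac12\ZZ$ by means of the
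Dolbeault resolution and Serre duality. For such weights Ehlen and
Sankaran \cite{ES} express the coefficients of a normalized lift as
regularized integrals. Bruggeman, Choie and Diamantis
\cite[Theorem~C]{BCD} relate the existence of lifts to Eichler
cohomology. For the modular group and arbitrary complex weight,
Bruggeman \cite{Br} obtained the following three results. The notation
is explained in \S\ref{sect-mf}.

\begin{thm}\label{thmA}
Let $p\in\CC$ and let $v$ be a multiplier system on $\SL_2(\ZZ)$ for
the weight $p$. Every antiholomorphic modular form of weight $2-p$ for
$v$ with at most exponential growth has a harmonic lift of weight $p$
for $v$ with at most exponential growth.
\end{thm}

\begin{thm}\label{thmB}
Let $\ell\in2\ZZ$, $F\in\bar M^!_{2-\ell}(0)$ and $M\in\ZZ$. The forms
$\bar\eta^{-2r}F$ have lifts $\ha_{M,r}\in H^!_{\ell+r}(r)$ that depend
holomorphically on $r$ in
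\[ U_M=\CC\setminus[12M,\infty). \]
\end{thm}

\begin{thm}\label{thmC}
Let $p\equiv r\bmod2$, and let $S$ be a finite union of
$\SL_2(\ZZ)$-orbits in the upper half-plane. The map
$\xi_p:H^S_p(r)\to\bar M^S_{2-p}(r)$ between spaces of forms with
singularities in $S$ is surjective.
\end{thm}

All three are consequences of the main result \cite[Theorem~4.5]{Br},
which also prescribes the Fourier expansion of the family. The proof
there embeds $\bar\eta^{-2r}F$ in a two-parameter family of Maass
forms, using the perturbation theory in the monograph \cite{Br94}.
That yields meromorphic families of lifts on disks in the $r$-plane.
Their poles are then removed, and the families are normalized and
continued to $U_M$.

The purpose of this note is to prove the main result directly, as
Theorem~\ref{thm-main} below. Apart from textbook facts on modular
forms, we use only that $1/(\pi t)$ is a fundamental solution of
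$\partial_{\bar t}$. The family comes out holomorphic on all of $U_M$
and already normalized. The lower bound on $M$ imposed in \cite{Br} is
not needed.

In \S\ref{sect-loc} we integrate the expansions of $\bar\eta^{-2r}F$
term by term at the cusp, at the singularities and at the elliptic
points. In \S\ref{sect-fam} we divide by an explicit modular form, so
that these local lifts become functions of the modular invariant $J$,
and glue them with a Cauchy integral. Section~\ref{sect-eta} contains
an example and is not needed for the proof.

The closest earlier argument is that of Bruinier and Funke, to whom we
owe the idea of treating the problem as a $\bar\partial$-equation on
the modular curve. Here an explicit integral replaces their sheaf
cohomology and duality, and it handles complex weights, the parameter
$r$ and the normalization at no extra cost. The gluing is the
classical solution of the Mittag-Leffler problem
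\cite[\S1.4]{Ho}. The terms of our local series occur in \cite{BF} and
\cite{Br} in the description of a given lift; we use them to construct
it. The resulting kernel is essentially the generating function of
Duke and Jenkins \cite{DJ}. Costin, Dunne and Saraeb \cite{CDS} use a
related device, a Cauchy integral along $[0,1728]$ in the $J$-plane, to
solve transformation laws of mock theta functions.

\section{Modular forms}\label{sect-mf}

Let $\Gamma=\SL_2(\ZZ)$. For $z=x+iy$ in the upper half-plane $\uhp$ we
write $q^\alpha=e^{2\pi i\alpha z}$ and
$\bar q^\alpha=e^{-2\pi i\alpha\bar z}$. By a \emph{holomorphic family}
on an open set $\Omega\subset\CC$, with parameter in an open set
$U\subset\CC$, we mean a $C^\infty$-function $(r,z)\mapsto h_r(z)$ on
$U\times\Omega$ that is holomorphic in $r$. The terms of the Fourier
and polar expansions of such a family are holomorphic in $r$ as well,
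since they are integrals over compact sets.

\subsection{Holomorphic modular forms}
Put $\log\eta(z)=\frac{\pi iz}{12}+\sum_{n\ge1}\log(1-q^n)$ and
\[ \eta^{2r}=\exp(2r\log\eta),\qquad
\bar\eta^{2r}=\exp\bigl(2r\,\overline{\log\eta}\bigr)\qquad(r\in\CC). \]
Let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)
\in\Gamma$, and take $\arg(cz+d)\in(-\pi,\pi]$. Since $\eta^{24}$ has
weight $12$, there is a real constant $\theta(\gamma)$ such that
\begin{equation}\label{logeta}
2\log\eta(\gamma z)=2\log\eta(z)+\log(cz+d)+i\theta(\gamma).
\end{equation}
So $\eta^{2r}$ has weight $r$ and multiplier system
$v_r=e^{ir\theta}$. For $p\equiv r\bmod2$ the group $\PSL_2(\ZZ)$ acts
on functions by
\[ (H|_{v_r,p}\gamma)(z)=v_r(\gamma)^{-1}(cz+d)^{-p}H(\gamma z). \]
Two multiplier systems for the same weight differ by one of the six
characters $v_0,v_2,\dots,v_{10}$ of $\PSL_2(\ZZ)$. Hence every
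multiplier system for the weight $p$ is a $v_r$ with
$r\equiv p\bmod 2$.

Let $\Ell=\Gamma i\cup\Gamma e^{\pi i/3}$ be the set of elliptic
points. We use the following classical facts \cite[Chapter~VII]{Se}.
\begin{itemize}
\item The modular invariant $J=q^{-1}+744+\cdots$ induces a bijection
$\Gamma\backslash\uhp\to\CC$, and $J'$ has no zeros outside $\Ell$.
\item For $k\in\{0,4,6,8,10,14\}$ there are no non-zero cusp forms of
weight $k$, and the Eisenstein series $E_k=1+\oh(q)$, with $E_0=1$,
has no zeros outside $\Ell$.
\end{itemize}
Each $\ell\in2\ZZ$ determines a unique $m\in\ZZ$ such that
$k=\ell+12m$ is one of these six weights. The function
\begin{equation}\label{fr}
f_r=\eta^{2r-24m}E_k=q^{r/12-m}\bigl(1+\oh(q)\bigr)
\end{equation}
is holomorphic in $(r,z)$, is invariant under $|_{v_r,\ell+r}$, and has
no zeros outside $\Ell$.

\subsection{Harmonic and antiholomorphic modular forms}
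A function is \emph{$p$-harmonic} if it is annihilated by
\[ \Delta_p=-4y^2\partial_z\partial_{\bar z}+2ipy\,\partial_{\bar z}
=2iy^{2-p}\,\partial_z\circ\xi_p, \]
that is, if its image under $\xi_p$ is antiholomorphic. With
$\log(c\bar z+d)=\overline{\log(cz+d)}$ we put
\[ (G|^a_{v_r,2-p}\gamma)(z)=v_r(\gamma)^{-1}(c\bar z+d)^{p-2}
G(\gamma z). \]
The chain rule gives
\begin{equation}\label{intertw}
\xi_p(H|_{v_r,p}\gamma)=(\xi_pH)|^a_{v_r,2-p}\gamma.
\end{equation}

Let $S\subset\uhp$ be a finite, possibly empty, union of
$\Gamma$-orbits. We consider functions on $\uhp\setminus S$ with two
\emph{growth conditions}: they are $\oh(e^{Ay})$ as $y\to\infty$,
uniformly for bounded $x$, and they are $\oh(|z-\zeta|^{-A})$ near each
$\zeta\in S$, for some $A>0$. Among these, $H^S_p(r)$ is the space of
$p$-harmonic functions invariant under $|_{v_r,p}$, and
$\bar M^S_{2-p}(r)$ is the space of antiholomorphic functions invariant
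under $|^a_{v_r,2-p}$. The superscript $!$ stands for $S=\emptyset$. By
the complex conjugate of \eqref{logeta},
\begin{equation}\label{shift}
\bar M^S_{2-\ell-r}(r)=\bar\eta^{-2r}\,\bar M^S_{2-\ell}(0)
\qquad(\ell\in2\ZZ,\ r\in\CC).
\end{equation}

\subsection{Expansions}
From now on we fix $\ell\in2\ZZ$, $F\in\bar M^S_{2-\ell}(0)$ and
$M\in\ZZ$. We write
\[ p=\ell+r,\qquad G_r=\bar\eta^{-2r}F,\qquad
\uhp^\circ=\uhp\setminus(S\cup\Ell). \]
All holomorphic families have their parameter in $U_M$.

Let the finite set $\Pt$ consist of $\infty$ and one point $\zeta$ from
each orbit in $S\cup\Ell$. Near $\zeta$ we use the coordinate
$w=(z-\zeta)/(z-\bar\zeta)$. Put
\[ D_\infty=\{y>Y\},\qquad D_\zeta=\{0<|w|<R\}. \]
We take $Y>1$ so large and $R<1$ so small that, for each
$\kappa\in\Pt$, the set $D_\kappa$ lies in $\uhp^\circ$ and any two
$\Gamma$-equivalent points of $D_\kappa$ are equivalent under the
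stabilizer $\Gamma_\kappa$.

The functions $\bar q^{r/12}G_r$ and $(\bar z-\zeta)^{2-p}G_r$ are
holomorphic in $(r,\bar q)$ and in $(r,\bar w)$, respectively. By the
growth conditions on $F$ they have at most a pole at $\bar q=0$,
respectively $\bar w=0$, of order independent of $r$. Thus
\begin{align}
\label{exp-inf}
G_r(z)&=\sum_{n\ge\mu_\infty}a_n^\infty(r)\,\bar q^{\,n-r/12}
&&\text{on }D_\infty,\\
\label{exp-zt}
G_r(z)&=(\bar z-\zeta)^{p-2}\sum_{n\ge\mu_\zeta}a_n^\zeta(r)\,\bar w^n
&&\text{on }D_\zeta,
\end{align}
with entire functions $a_n^\kappa$, and with $\mu_\zeta\ge0$ if
$\zeta\notin S$. Powers of $\bar z-\zeta$ and $z-\bar\zeta$ have their
principal values. By Cauchy's estimates these series and all their
termwise derivatives converge absolutely and locally uniformly
in $(r,z)$.

\section{Local lifts}\label{sect-loc}

We solve $\xi_pL=G_r$ on each $D_\kappa$ by integrating term by term.

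At the cusp, put $\lambda_n=4\pi(n-\frac r{12})$ and
\[ I_n(r;y)=\begin{cases}
\displaystyle\int_y^1s^{-p}e^{-\lambda_ns}\,ds&\text{if }n<M,\\[2ex]
\lambda_n^{p-1}\,\Gamma(1-p,\lambda_ny)&\text{if }n\ge M.
\end{cases} \]
The incomplete gamma function
$\Gamma(a,X)=\int_X^\infty s^{a-1}e^{-s}\,ds$ is holomorphic for
$a\in\CC$ and $X\notin(-\infty,0]$. If $n\ge M$ and $r\in U_M$, then
$\lambda_n\notin(-\infty,0]$. So all $I_n$ are holomorphic in
$r\in U_M$. This is the only reason for the cut in the $r$-plane.

At the points $\zeta\in\Pt\cap\uhp$ we use, for $0<X<1$,
\[ B_n(r;X)=\int_{X_n}^Xs^n(1-s)^{-p}\,ds,\qquad
X_n=\begin{cases}\frac12&\text{if }n<0,\\0&\text{if }n\ge0.\end{cases} \]
The local lifts are
\begin{align}
\label{L-inf}
L_r^\infty(z)&=\sum_{n\ge\mu_\infty}a_n^\infty(r)\,I_n(r;y)\,
q^{r/12-n},\\
\label{L-zt}
L_r^\zeta(z)&=(4\,\im\zeta)^{p-1}(z-\bar\zeta)^{-p}
\sum_{n\ge\mu_\zeta}a_n^\zeta(r)\,B_n(r;|w|^2)\,w^{-n-1}.
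\end{align}

\begin{lem}\label{lem-loc}
For each $\kappa\in\Pt$ the series $L_r^\kappa$ defines a holomorphic
family on $D_\kappa$. It satisfies the growth condition at $\kappa$ and
the equation $\xi_pL^\kappa_r=G_r$, and it is invariant under the
action $|_{v_r,p}$ of $\Gamma_\kappa$. If $\zeta\notin S$, then
$L^\zeta_r$ extends to a holomorphic family on the full disk $|w|<R$.
\end{lem}

\begin{proof}
\emph{Convergence and growth.} We have
\begin{equation}\label{deriv}
\partial_yI_n=-y^{-p}e^{-\lambda_ny},\qquad
\partial_XB_n=X^n(1-X)^{-p}.
\end{equation}
So each single term of \eqref{L-inf} and \eqref{L-zt} satisfies the
growth condition, and it suffices to consider the tails of the series.

Let $r$ run through a compact subset of $U_M$, and choose $N\ge M$ with
$\re\lambda_N\ge1$ on this set. For $n\ge N$ we have
$I_n=\int_y^\infty s^{-p}e^{-\lambda_ns}\,ds$. Since
$e^{-\lambda_ny}q^{r/12-n}=\bar q^{\,n-r/12}$, a change of variables
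gives
\begin{align*}
I_n(r;y)\,q^{r/12-n}
&=\bar q^{\,n-r/12}\int_0^\infty(y+s)^{-p}e^{-\lambda_ns}\,ds
&&(n\ge N),\\
B_n(r;|w|^2)\,w^{-n-1}
&=\bar w^{\,n+1}\int_0^1s^n(1-s|w|^2)^{-p}\,ds&&(n\ge0).
\end{align*}
The first integral and each of its derivatives in $(r,y)$ are
$\oh(y^A)$ on $y>Y$ for some $A$, uniformly in $n$. The second integral
and each of its derivatives in $(r,w,\bar w)$ are bounded on $|w|<R$,
uniformly in $n$. By comparison with \eqref{exp-inf} and
\eqref{exp-zt}, both tails converge locally uniformly with all their
derivatives. The first tail decays as $y\to\infty$. The second is a
holomorphic family on the full disk, and it is the whole series if
$\zeta\notin S$.

\emph{The differential equation.} For differentiable $g$ we have
\begin{align*}
\xi_p\bigl(g(y)\,q^\alpha\bigr)&=-y^p\,g'(y)\,q^\alpha,\\
\xi_p\bigl((z-\bar\zeta)^{-p}g(w)\bigr)
&=(4\,\im\zeta)^{1-p}(\bar z-\zeta)^{p-2}(1-|w|^2)^p\,
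\partial_{\bar w}g.
\end{align*}
The second formula follows from $dw/dz=2i\,\im\zeta/(z-\bar\zeta)^2$
and $1-|w|^2=4y\,\im\zeta/|z-\bar\zeta|^2$. Together with
\eqref{deriv} these formulas show that $\xi_p$ maps the $n$-th term of
$L^\kappa_r$ to the $n$-th term of the expansion of $G_r$ at $\kappa$.

\emph{Invariance.} Under $z\mapsto z+1$ both $L_r^\infty$ and
$\eta^{2r}$ are multiplied by $e^{\pi ir/6}$. This settles the case
$\kappa=\infty$. An element $\gamma\in\Gamma_\zeta$ acts on $w$ by a
rotation, and $(cz+d)(\gamma z-\bar\zeta)$ is a constant multiple of
$z-\bar\zeta$. So $|_{v_r,p}\gamma$ multiplies the $n$-th term of
\eqref{L-zt} by a constant $\varepsilon_n(r)$. By \eqref{intertw},
$|^a_{v_r,2-p}\gamma$ multiplies the $n$-th term of \eqref{exp-zt} by
the same constant. As $G_r$ is invariant and Laurent expansions are
unique, $\varepsilon_n(r)=1$ whenever $a_n^\zeta(r)\ne0$.
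\end{proof}

\section{Holomorphic families of harmonic forms}\label{sect-fam}

\subsection{Gluing in the plane}
Let $dA$ be the Lebesgue measure on $\CC$. We recall
\cite[Theorem~1.2.2]{Ho} that for $\psi\in C^\infty_c(\CC)$ the
\emph{Cauchy transform}
\begin{equation}\label{cauchy}
(\mathcal C\psi)(t)=\frac1\pi\int_\CC\frac{\psi(s)}{t-s}\,dA(s)
=\frac1\pi\int_\CC\frac{\psi(t-s)}{s}\,dA(s)
\end{equation}
is smooth and satisfies $\partial_{\bar t}\,\mathcal C\psi=\psi$.

\begin{lem}\label{lem-glue}
Let $\Sigma$ be a finite subset of $\CC\cup\{\infty\}$ containing
$\infty$, and let $\varphi_r$ be a holomorphic family on
$\CC\setminus\Sigma$. Suppose that on a punctured neighborhood of each
$\sigma\in\Sigma$ there is a holomorphic family $u_r^\sigma$ with
$\partial_{\bar t}u_r^\sigma=\varphi_r$. Then there are holomorphic
families $u_r$ on $\CC\setminus\Sigma$ and $c_r$ on $\CC$ such that
\[ \partial_{\bar t}u_r=\varphi_r,\qquad
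u_r=u_r^\sigma+c_r\quad\text{near each }\sigma\in\Sigma, \]
and such that $c_r(t)$ is holomorphic in $t$ near $\Sigma$ and vanishes
at $t=\infty$. The neighborhoods do not depend on $r$.
\end{lem}

\begin{proof}
Choose smooth functions $\chi_\sigma$ on the Riemann sphere, equal to
$1$ near $\sigma$, with disjoint supports contained in the given
neighborhoods with the punctures filled in. Put
\begin{equation}\label{psi}
\tilde u_r=\sum_{\sigma\in\Sigma}\chi_\sigma u_r^\sigma,\qquad
\psi_r=\varphi_r-\partial_{\bar t}\tilde u_r.
\end{equation}
Then $\psi_r$ vanishes outside a compact set
$K\subset\CC\setminus\Sigma$ that does not depend on $r$. We take
$c_r=\mathcal C\psi_r$ and $u_r=\tilde u_r+c_r$, so that
$\partial_{\bar t}u_r=\varphi_r$. Since $1/s$ is locally integrable, we
may differentiate the second integral in \eqref{cauchy} under the
integral sign; hence $c_r$ is a holomorphic family on $\CC$. The first
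integral shows that $c_r$ is holomorphic in $t$ outside $K$ and
vanishes at $\infty$.
\end{proof}

\subsection{The normalized family}

\begin{thm}\label{thm-main}
Let $\ell\in2\ZZ$, $F\in\bar M^S_{2-\ell}(0)$ and $M\in\ZZ$. Define
$m\in\ZZ$ by $\ell+12m\in\{0,4,6,8,10,14\}$. For each
$r\in\CC\setminus[12M,\infty)$ there is exactly one
$\ha_{M,r}\in H^S_{\ell+r}(r)$ that satisfies
\[ \xi_{\ell+r}\ha_{M,r}=\bar\eta^{-2r}F \]
and the following two conditions.
\begin{enumerate}
\item[(a)] With $p=\ell+r$, $\lambda_n=4\pi(n-\frac r{12})$ and
$a_n^\infty$ as in \eqref{exp-inf}, the Fourier expansion near $\infty$
has the form
\begin{align*}
\ha_{M,r}(z)={}&\sum_{n\ge\max(M,\mu_\infty)}a_n^\infty(r)\,
\lambda_n^{p-1}\,\Gamma(1-p,\lambda_ny)\,q^{r/12-n}\\
&+\sum_{n=\mu_\infty}^{M-1}a_n^\infty(r)\,q^{r/12-n}
\int_y^1s^{-p}e^{-\lambda_ns}\,ds
+\sum_{\nu\ge1-m}b_\nu(r)\,q^{\nu+r/12}.
\end{align*}
\item[(b)] For each $\zeta\in\Pt\cap S$ the difference
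$\ha_{M,r}-L_r^\zeta$ extends holomorphically to $\zeta$.
\end{enumerate}
The $\ha_{M,r}$ form a holomorphic family on $\uhp\setminus S$, and the
$b_\nu$ are holomorphic on $\CC\setminus[12M,\infty)$.
\end{thm}

\begin{proof}
\emph{Uniqueness.} The difference $A$ of two solutions is holomorphic
on $\uhp\setminus S$. By (b) and invariance it extends holomorphically
to $\uhp$. By (a), $\eta^{24m-2r}A$ is a cusp form of weight
$\ell+12m$. Hence $A=0$.

\emph{Existence.} Put $\Sigma=J(\Pt)$, with $J(\infty)=\infty$. The map
$J:\uhp^\circ\to\CC\setminus\Sigma$ is surjective and locally
biholomorphic, and its fibers are the $\Gamma$-orbits. For smooth $u$
the function $f_r\cdot(u\circ J)$, with $f_r$ as in \eqref{fr}, is
invariant under $|_{v_r,p}$, and
\begin{equation}\label{descent}
\xi_p\bigl(f_r\cdot(u\circ J)\bigr)
=W_r\cdot\bigl((\partial_{\bar t}u)\circ J\bigr),\qquad
W_r=2iy^pf_r\,\overline{J'}.
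\end{equation}
The factor $W_r$ has no zeros in $\uhp^\circ$. It equals
$\xi_p(f_r\bar J)$, so by \eqref{intertw} it transforms in the same way
as $G_r$. Therefore
\[ G_r/W_r=\varphi_r\circ J \]
for a holomorphic family $\varphi_r$ on $\CC\setminus\Sigma$.

Let $\kappa\in\Pt$ and $\sigma=J(\kappa)$. By Lemma~\ref{lem-loc} the
quotient $L_r^\kappa/f_r$ is a $\Gamma_\kappa$-invariant function on
$D_\kappa$. So $L_r^\kappa=f_r\cdot(u_r^\sigma\circ J)$ for a
holomorphic family $u_r^\sigma$ on the punctured neighborhood
$J(D_\kappa)$ of $\sigma$. By \eqref{descent}, the equation
$\xi_pL_r^\kappa=G_r$ says that
$\partial_{\bar t}u^\sigma_r=\varphi_r$.

Now take $u_r$ and $c_r$ from Lemma~\ref{lem-glue}, and define
\[ \ha_{M,r}=f_r\cdot(u_r\circ J). \]
This is an invariant holomorphic family on $\uhp^\circ$ with
$\xi_p\ha_{M,r}=G_r$, and
\begin{equation}\label{near}
\ha_{M,r}=L_r^\kappa+f_r\cdot(c_r\circ J)
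\qquad\text{near each }\kappa\in\Pt.
\end{equation}
The remaining assertions follow from \eqref{near} and
Lemma~\ref{lem-loc}.

At $\zeta\in\Pt\cap\uhp$ the last term of \eqref{near} is holomorphic.
If $\zeta\in S$, this gives (b) and the growth condition at $\zeta$. If
$\zeta\notin S$, it shows that $\ha_{M,r}$ extends across $\zeta$ as a
holomorphic family. Invariance carries these properties to the whole
orbit of $\zeta$. By continuity $\xi_p\ha_{M,r}=G_r$ on all of
$\uhp\setminus S$, so $\ha_{M,r}$ is $p$-harmonic there.

Since $c_r$ vanishes at $\infty$, the function $c_r\circ J$ is a
convergent power series in $q$ without constant term, with coefficients
holomorphic in $r$. By \eqref{fr} the last term of \eqref{near} then
has the form $\sum_{\nu\ge1-m}b_\nu(r)\,q^{\nu+r/12}$ with holomorphic
$b_\nu$. The first two sums in (a) add up to $L_r^\infty$. This proves
(a) and the growth condition at $\infty$.
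\end{proof}

\begin{proof}[Proof of Theorems \ref{thmA}--\ref{thmC}]
Theorem~\ref{thmB} is contained in the case $S=\emptyset$. For
Theorem~\ref{thmC}, write the given form as $\bar\eta^{-2r}F$ by
\eqref{shift}, and choose $M>\re r/12$. Theorem~\ref{thmA} is
Theorem~\ref{thmC} with $S=\emptyset$, since $v=v_r$ for some
$r\equiv p\bmod2$.
\end{proof}

\subsection{Remarks}

\subsubsection{Comparison of the statements}
With $\nu=-n$ in the first two sums, (a) is the expansion prescribed in
\cite[Theorem~4.5]{Br}, where $M>-\mu_\infty$ is assumed.

Condition (b) is void if $S=\emptyset$. Otherwise it says that the
terms of negative order in the polar expansion at $\zeta$ are the terms
of \eqref{L-zt} with $n\ge0$, which are given by incomplete beta
functions. This is the convention set up in \cite[\S3.5 and \S4.1]{Br}.
It is not repeated in the statement of Theorem~4.5 there, but
uniqueness requires it: adding $f_r/(J-J(\zeta))$ to a lift preserves
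the form of the expansion in (a).

\subsubsection{A formula for the coefficients}
The proof also gives a formula for the holomorphic part of the
expansion, which is left undetermined in \cite{Br}. For large $y$,
\begin{equation}\label{mock}
\sum_{\nu\ge1-m}b_\nu(r)\,q^{\nu+r/12}
=\frac{f_r(z)}\pi\int_\CC\frac{\psi_r(s)}{J(z)-s}\,dA(s),
\end{equation}
with the compactly supported function $\psi_r$ in \eqref{psi}. By
uniqueness the result does not depend on the cutoff functions.

\section{Example: powers of the eta-function}\label{sect-eta}

Take $F=1$, $\ell=2$ and $M=1$. Then $m=1$ and
$f_r=-\eta^{2r}J'/(2\pi i)$, so
\[ (\varphi_r\circ J)\,|J'|^2=-\pi\,y^{-2}\,(y|\eta|^4)^{-r}. \]
The leading term of \eqref{mock} gives
$b_0(r)=\frac1\pi\int(\varphi_r-\partial_{\bar t}\tilde u_r)\,dA$. For
large $T$ it suffices to integrate over $J(\mathcal F_T)$, where
$\mathcal F_T$ is the standard fundamental domain truncated at height
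$T$. We apply Stokes's theorem to the second term. Near $\kappa\in\Pt$
the form $\tilde u_r\,dt$ pulls back to
$-2\pi i\,\eta^{-2r}L_r^\kappa\,dz$. This is bounded at the elliptic
points, so only the segment at height $T$ contributes. With
$\eta^{-2r}=\sum_{n\ge0}a_n^\infty(r)\,q^{n-r/12}$ we obtain
\[ b_0(r)=-\int_{\mathcal F_T}(y|\eta|^4)^{-r}\,\frac{dx\,dy}{y^2}
-\sum_{n\ge0}a_n^\infty(r)^2\,I_n(r;T)\qquad(r\in U_1). \]
At $r=0$ this equals
$-(\frac\pi3-\frac1T)-(\frac1T-1)=1-\frac\pi3$. It agrees with the value
read off in \cite[\S5]{Br} from the non-holomorphic Eisenstein series
$\ha_{1,0}=y^{-1}-\frac\pi3E_2$.

\end{document}
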